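\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newproof{proof}{Proof}

\newcommand{\BWT}{\mathit{BWT}}
\newcommand{\ABWT}{\mathit{ABWT}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\pid}{\mathit{Id}}
\newcommand{\pre}{\mathit{Rev}}
\newcommand{\rank}{\mathop{\mathrm{rank}}\nolimits}
\newcommand{\plex}{\preceq_{lex}}
\newcommand{\palt}{\preceq_{alt}}

\begin{document}

\begin{frontmatter}
\title{Rank-invertible BWTs: a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burrows-Wheeler Transform (BWT) and the Alternating BWT (ABWT) belong to a family of word transformations in which cyclic rotations are sorted using an alphabet order that depends on the position. A theorem of [Giancarlo et al.\ 2018, 2020] states that no other member of the family is rank-invertible, that is, has an $LF$-mapping determined by symbol counts and a rank query. The known proof excludes several kinds of configurations one after the other. Here we give a short direct proof, valid for all alphabets with at least two symbols. We show that two values of the inversion function, at a single Parikh vector, determine the alphabet order at every position.
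\end{abstract}
\end{frontmatter}

\section{Introduction}

The transformation proposed by Burrows and Wheeler in 1994~\cite{bwt94}, known as the $\BWT$, sorts the cyclic rotations of a word and reads off their last symbols. Conceived for Data Compression, it later became the basis of compressed full-text indices~\cite{FM05}. Both uses rely on the $LF$-mapping, which leads from a rotation to its right shift and can be evaluated just by counting symbols in the output.

A second transformation with this feature came from Combinatorics on Words. In~\cite{GRR12}, Gessel, Restivo and Reutenauer study the \emph{Alternating $\BWT$}, or $\ABWT$, in which the alphabet order is reversed at every other position. More generally, each position can be given its own order~\cite{DRR19,Reu06}. In~\cite{DLT18,ABWT20}, Giancarlo, Manzini, Restivo, Rosone and Sciortino associate a transformation $\BWT_K$ with every tuple $K$ of alphabet orders, used periodically. They call it \emph{rank-invertible} when its $LF$-mapping can be obtained by counting, and they prove that this happens only for $\BWT$ and $\ABWT$~\cite[Theorem~5.9]{ABWT20}. Later work~\cite{IC23} recalls this result and obtains efficient inversion for other transformations, whose orders depend on the context.

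The proof in~\cite{ABWT20} goes through five lemmas and a corollary. It settles tuples of length two over three symbols, and passes to larger alphabets by an induction on the alphabet size. It then excludes three kinds of triples of consecutive orders, using different words for binary and for larger alphabets, and finally propagates these constraints along $K$. We are not aware of an essentially different proof.

In this paper we replace all these steps with a single one. We consider the words with one fixed Parikh vector, in which a symbol $a$ occurs exactly twice. For a rank-invertible transformation, the $LF$-mapping either keeps the two $a$'s in order in all these words, or exchanges them in all these words. The first alternative gives the $\BWT$ and the second gives the $\ABWT$.

The basic ingredients are not new. Lemma~\ref{lem:shift} below is the usual argument for the $LF$-mapping, see~\cite{bwt94} and~\cite[Proposition~3.2]{ABWT20}. The idea of comparing words with equal Parikh vectors and two occurrences of $a$ is from~\cite{DLT18,ABWT20}, and our words are padded variants of those in~\cite[Lemma~5.6]{ABWT20}. Our contribution is the observation that one Parikh vector can serve all positions and all pairs of symbols at once, which makes the excluded configurations and the induction unnecessary. No result of those papers is used in the proof.

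\section{Preliminaries}

Throughout, $\Sigma$ is a finite alphabet with at least two symbols, totally ordered by $<$. Positions in a word are numbered from $0$. The \emph{Parikh vector} $P_x$ of a word $x$ gives, for each $c\in\Sigma$, the number $P_x[c]$ of occurrences of $c$ in $x$. The number of those occurrences lying in positions $0,\ldots,r$ is $\rank_c(x,r)$. The \emph{cyclic rotations} of $w$ are the words $yx$ with $w=xy$ and $y$ nonempty, and $w$ is \emph{primitive} if these $|w|$ words are pairwise different.

We identify a permutation of $\Sigma$ with the total order in which it lists the symbols. We write $\pid$ for the order $<$ and $\pre$ for its opposite. Two orders \emph{agree} on a pair of distinct symbols $\{b,c\}$ if they put the same symbol first. Thus two orders are equal if they agree on every pair, and opposite if they agree on none.

\section{Generalized BWTs}

In this section we recall the transformations of~\cite{DLT18,ABWT20}. Let $K=(\pi_0,\ldots,\pi_{k-1})$ be a tuple of permutations of $\Sigma$ with $\pi_0=\pid$, and for $i\geq 0$ let $<_i$ be the order $\pi_{i\bmod k}$. If $x$ and $y$ are distinct words of equal length which first differ at position $i$, we set $x\prec_K y$ when $x_i<_i y_i$. We write $\preceq_K$ for the resulting total order.

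\begin{definition}
For a primitive word $w$, let $M_K(w)$ be the matrix whose rows, numbered from $0$, are the cyclic rotations of $w$ in increasing $\preceq_K$ order. The transformation $\BWT_K$ returns the last column $L$ of $M_K(w)$, together with the index of the row equal to $w$.
\end{definition}

When $<_0,<_1,<_2,\ldots$ is the sequence $\pid,\pid,\pid,\ldots$, the order $\preceq_K$ is the lexicographic order $\plex$ and $\BWT_K$ is the $\BWT$. When it is $\pid,\pre,\pid,\pre,\ldots$, we get the alternating order $\palt$ and the $\ABWT$. In every case $L$ is a rearrangement of $w$, so $P_L=P_w$.

\section{Rank-invertible transformations}

The \emph{$LF$-mapping} is the following permutation of the row indices of $M_K(w)$: if row $r$ is $ua$, with $a\in\Sigma$, then row $\LF(r)$ is $au$. By iterating it one reads $w$ backwards from $L$.

\begin{definition}[\cite{DLT18,ABWT20}]
We call $\BWT_K$ \emph{rank-invertible} if some function $f_K$ satisfies
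$$
\LF(r)=f_K\bigl(P_L,\,L[r],\,\rank_{L[r]}(L,r)\bigr)
$$
for all primitive words $w$ and all row indices $r$ of $M_K(w)$.
\end{definition}

We first record how $\LF$ acts on two rows with the same last symbol.

\begin{lemma}\label{lem:shift}
Let $ua$ and $va$ be rows of $M_K(w)$, where $u$ and $v$ first differ at position $i$, with $u_i=b$ and $v_i=c$. Then $\LF$ keeps these two rows in the same relative order if and only if $<_i$ and $<_{i+1}$ agree on $\{b,c\}$.
\end{lemma}

\begin{proof}
We have $ua\prec_K va\iff b<_i c$, and $au\prec_K av\iff b<_{i+1}c$.\qed
\end{proof}

We can now prove the classification.

\begin{theorem}\label{theo:main}
Let $|\Sigma|\geq 2$. Then $\BWT_K$ is rank-invertible if and only if $\preceq_K$ is $\plex$ or $\palt$. Hence the rank-invertible transformations $\BWT_K$ are exactly $\BWT$ and $\ABWT$.
\end{theorem}

\begin{proof}
Assume that $\BWT_K$ is rank-invertible. Fix a symbol $a$, and let $P$ be the Parikh vector with $2$ occurrences of $a$ and $2k$ occurrences of every other symbol. For any primitive word with Parikh vector $P$, exactly two rows end with $a$, and $\LF$ sends the upper one to $f_K(P,a,1)$ and the lower one to $f_K(P,a,2)$. These two numbers do not depend on the word. Therefore
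\begin{equation}\label{eq:dich}
\begin{minipage}{0.8\textwidth}
\emph{either $\LF$ keeps the order of these two rows for all such words, or it reverses their order for all such words.}
\end{minipage}
\end{equation}

Take any $0\leq i<k$ and any two distinct symbols $b,c$, named so that $c\neq a$. Let
$$
w=\begin{cases}
ac^ib\;ac^{i+1}\,t & \text{if } b\neq a,\\
ac^i\;ac^{i+1}\,t & \text{if } b=a,
\end{cases}
$$
where $t$ lists, in any order, the symbols still needed to have $P_w=P$. This is possible because the part before $t$ consists of two $a$'s, $2i+1<2k$ copies of $c$, and at most one further symbol. In both cases the two rotations starting with $a$ are
$$
w=au=a\,c^i\,b\cdots\qquad\text{and}\qquad av=a\,c^i\,c\cdots.
$$
They are different, so no nontrivial rotation fixes $w$, and $w$ is primitive. By Lemma~\ref{lem:shift}, $\LF$ keeps the order of the rows $ua$ and $va$ if and only if $<_i$ and $<_{i+1}$ agree on $\{b,c\}$.

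Since $i$ and $\{b,c\}$ were arbitrary, the first alternative in~\eqref{eq:dich} says that $<_{i+1}$ equals $<_i$ for all $i<k$, and the second says that $<_{i+1}$ is the opposite of $<_i$ for all $i<k$. By periodicity the same holds for all $i\geq 0$. As $<_0$ is $\pid$, the order $\preceq_K$ is $\plex$ or $\palt$, respectively.

Conversely, let $w$ be any primitive word, let $a$ be a symbol of $w$, and put $C=\sum_{c<a}P_L[c]$. The rows ending with $a$ are mapped by $\LF$ bijectively onto the rows starting with $a$, whose indices are $C,\ldots,C+P_L[a]-1$. By Lemma~\ref{lem:shift} this bijection is increasing for $\plex$ and decreasing for $\palt$. So the row containing the $j$-th $a$ of $L$ is sent to $C+j-1$ in the first case and to $C+P_L[a]-j$ in the second. Both values depend only on $P_L$, $a$ and $j$.\qed
\end{proof}

\begin{example}
Let $\Sigma=\{a,c\}$ with $a<c$, and $K=(\pid,\pre,\pid)$. The orders $<_0$ and $<_1$ are opposite, while $<_2$ and $<_3$ are equal. For $i=0$ and $i=2$ the proof produces the words $aac^6$ and $ac^2ac^4$, whose matrices are shown in Fig.~\ref{fig:ex}. The first word requires $f_K(P,a,1)=1$ and the second requires $f_K(P,a,1)=0$, so $\BWT_K$ is not rank-invertible.
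\end{example}

\begin{figure}[ht]
{\small
$$\arraycolsep=2.5pt
\begin{array}{r@{\quad}ccccccccl}
 & & & & & & & & L & \\
0 & a&c&c&c&c&c&c&\mathbf{a} & \quad\LF(0)=1\\
1 & a&a&c&c&c&c&c&c & \\
2 & c&c&a&a&c&c&c&c & \\
3 & c&c&c&a&a&c&c&c & \\
4 & c&c&c&c&c&a&a&c & \\
5 & c&c&c&c&c&c&a&\mathbf{a} & \quad\LF(5)=0\\
6 & c&c&c&c&a&a&c&c & \\
7 & c&a&a&c&c&c&c&c &
\end{array}
\qquad\qquad
\begin{array}{r@{\quad}ccccccccl}
 & & & & & & & & L & \\
0 & a&c&c&a&c&c&c&c & \\
1 & a&c&c&c&c&a&c&c & \\
2 & c&c&a&c&c&a&c&c & \\
3 & c&c&a&c&c&c&c&\mathbf{a} & \quad\LF(3)=0\\
4 & c&c&c&a&c&c&a&c & \\
5 & c&c&c&c&a&c&c&\mathbf{a} & \quad\LF(5)=1\\
6 & c&a&c&c&c&c&a&c & \\
7 & c&a&c&c&a&c&c&c &
\end{array}
$$
}
\caption{The case $K=(\pid,\pre,\pid)$. Left: in $M_K(aac^6)$ the $LF$-mapping reverses the order of the two rows ending with $a$. Right: in $M_K(ac^2ac^4)$ it keeps their order.}\label{fig:ex}
\end{figure}

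\begin{remark}
Periodicity is not essential. Suppose that the rotations are sorted using an arbitrary sequence of orders $<_0,<_1,\ldots$ starting with $\pid$, as in~\cite{DRR19,Reu06}, and that the transformation is rank-invertible. For every $k\geq 1$, the proof above shows that $<_0,\ldots,<_k$ are all equal or alternate between $\pid$ and $\pre$. Which case occurs is decided by $<_1$, so it does not depend on $k$. Hence Theorem~\ref{theo:main} holds for this larger class as well.
\end{remark}

\end{document}
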